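\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tub}{tub}

\begin{document}

\title{A Hyperplane Formula for Relative Periods of Toric B-branes on Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which solutions of the enhanced GKZ system are relative periods of toric B-branes. Li, Lian and Yau expected these to be the coefficients of the deformed Gamma series multiplied by the first Chern class. We prove this whenever the branes move without base points on the ambient toric variety, which under their hypotheses can be arranged on a crepant model. Our formula holds over $\Q$, in every dimension, and for any number of branes with arbitrary Newton polytopes, once twisted sectors are included. We also show that the condition on base points cannot be dropped. We give a smooth Calabi-Yau threefold with a smooth brane, satisfying all their hypotheses, which has 198 independent relative periods where the formula gives 195.
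\end{abstract}

\section{Introduction}
Periods are the B-model input of mirror symmetry. In closed string theory they determine the mirror map and the genus zero curve counts. In open string theory one integrates over chains with boundary. The resulting functions count holomorphic discs on the mirror \cite{Wa} and compute the Abel-Jacobi map \cite{MW}.

An effective way to reach these functions is to let the boundary move in a divisor \cite{JS}\cite{AHMM}. Let $X$ be a Calabi-Yau hypersurface in an $n$-dimensional toric variety $M$, with holomorphic top form $\Omega$, and let $Y\subset X$ be the divisor cut out by a second Laurent polynomial. The relative periods of this toric B-brane are
\begin{equation}
\Pi_C=\int_C\Omega,\qquad C\in H_{n-1}(X,Y).
\end{equation}
For a binomial brane on a threefold, Li, Lian and Yau \cite{LLY} proved that they satisfy the enhanced GKZ system proposed in \cite{AHMM}. They also solved this system when a certain fan $\hat\Sigma$ is nonsingular, has semi-positive first Chern class, and defines a regular triangulation. The solutions are the coefficients of a cohomology valued Gamma series $B_{\hat\Sigma}$. There are more solutions than relative periods, and in section 5 of \cite{LLY} it is expected that the relative periods are exactly the coefficients of
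\begin{equation}\label{expect}
c_1(\PP_{\hat\Sigma})\,B_{\hat\Sigma}.
\end{equation}

Without the brane, this is the hyperplane conjecture of Hosono, Lian and Yau \cite{HLY}. It was proved for projective space by Lian and Zhu \cite{LZ}, and recently for all reflexive polytopes by Lee \cite{Lee}, building on Batyrev \cite{Ba1} and Stienstra \cite{St}. Iritani \cite{Ir1} had compared periods of vanishing cycles with the Gamma integral structure. Lee realizes the solutions of a GKZ system by chains in the torus, and then uses a Hodge theoretic splitting to reach all compact periods. We follow the same plan, but the second step needs a different argument, because $H_{n-1}(X,Y)$ is in general mixed and its monodromy is not semisimple. For branes, there are related results on the quintic \cite{AL} and on non-compact toric threefolds \cite{Yu}. To our knowledge the expectation (\ref{expect}) has remained open.

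This paper settles it, and the answer depends on $M$. In section 2 we prove a decomposition of $H_{n-1}(X,Y)$ which takes the place of the Hodge theoretic splitting. In section 3 we identify the relative homology of the torus, over $\Q$, with a space of Gamma series. In section 4 we obtain our main result, Theorem \ref{main}: if the branes move without base points on $M$, then the relative periods of rational cycles are exactly the rational coefficients of
\begin{equation}
(2\pi\ii)^{n-1}(1-R_0)B .
\end{equation}
Here $B$ is the Gamma series with twisted sectors, and $R_0$ reduces to $e^{-c_1}$ in the nonsingular case. The dimension, the number of branes and their Newton polytopes are arbitrary. Under the hypotheses of \cite{LLY} this gives (\ref{expect}), and a crepant model without base points always exists. In section 5 we allow base points. For one smooth brane the formula remains correct up to functions of the closed string moduli alone. We show by an example that such extra functions do occur, so that (\ref{expect}) is false for an arbitrary choice of $M$. We work over $\Q$ and $\C$, and do not determine the integral lattice of relative periods.

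\section{Decomposition of Relative Homology}
Homology has rational coefficients unless stated otherwise. We abbreviate $H_*(M\setminus A,A'\setminus A)$ to $H_*(M\setminus A,A')$, and similarly for cohomology.

\subsection*{Toric B-branes and Relative Periods}
Let $T=(\C^*)^n$, $n\geq2$, with coordinates $t_k$ and $\omega_T=\bigwedge_k dt_k/t_k$. Fix a finite set $I=I_0\sqcup\dots\sqcup I_r$ with all $I_j\neq\emptyset$, and points $v_i\in\Z^n$ which are distinct within each $I_j$. Put
$$
f_j=\sum_{i\in I_j}a_it^{v_i},\quad \Delta_j=\mathrm{conv}\{v_i\}_{i\in I_j},\quad Z_j=\{f_j=0\}\subset T,\quad Z=\bigcup_{j=0}^rZ_j .
$$
{\it We assume only that $0\in I_0$ and that $v_0=0$ is an interior point of $\Delta_0$.} The setting of \cite{LLY} has $n=4$, $r=1$, $\Delta_0$ reflexive and $f_1=b_0+b_1t^m$.

For $\rho\in\R^n$, let $f_j^\rho$ be the part of $f_j$ on the face of $\Delta_j$ where $\rho$ is minimal. We always take $a$ {\it nondegenerate}: for each $\rho$ and $J\subset\{0,\dots,r\}$, the $df_j^\rho$, $j\in J$, are independent at the common zeros in $T$ of these $f_j^\rho$.

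A {\it model} is a projective simplicial toric variety $M\supset T$ whose fan refines the normal fan of $\Delta_0$. Let $E=M\setminus T$, let $X$ be the closure of $Z_0$, let $W$ be the closure of $Z_1\cup\dots\cup Z_r$, and put $Y=X\cap W$. Since $0$ is interior to $\Delta_0$, the function $1/f_0$ vanishes along every component of $E$. Hence $\omega_T/f_0$ is holomorphic on $M\setminus X$, and $\Omega=\Res_X(\omega_T/f_0)$ is a holomorphic top form on the orbifold $X$. The relative periods are the functions $\Pi_C(a)=\int_C\Omega$, for flat families $C\in H_{n-1}(X,Y)$.

We call $M$ {\it adapted} if its fan refines the normal fans of all $\Delta_j$, that is, if the branes move without base points. Suppose $M$ is adapted, and let $\tilde M\to M$ be a smooth projective toric resolution. Then $\tilde X\setminus\tilde Y\to X\setminus Y$ is proper and birational, and its target has quotient singularities. It is therefore surjective on Borel-Moore homology, which means that $H_{n-1}(\tilde X,\tilde Y)\to H_{n-1}(X,Y)$ is onto. So $M$ and $\tilde M$ have the same relative periods. On a smooth adapted model, $X+W+E$ has simple normal crossings by nondegeneracy.

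\subsection*{Boundaries and Tubes}
The result of this subsection is not specific to toric varieties. Let $M$ be smooth and projective of pure dimension $n$, and let $X+W+E$ be a simple normal crossing divisor with $X$ smooth. Put $T=M\setminus E$, $Y=X\cap W$ and $Z=T\cap(X\cup W)$. We have maps
$$
H_n(T,Z)\xrightarrow{\ \pa_0\ }H_{n-1}(X,Y)\xrightarrow{\ \tub\ }H_n(M\setminus X,W\cup E),
$$
where $\pa_0$ takes the part of the boundary lying on $X$, and $\tub$ is the tube map.

\begin{thm}[Decomposition of Relative Cycles]\label{decomp}
Suppose that $T$ is affine, that $E$ is the support of an effective divisor linearly equivalent to $X$, and that $\mathcal O(W)$ is globally generated. Then
$$
H_{n-1}(X,Y)=\pa_0H_n(T,Z)+\ker(\tub).
$$
\end{thm}

A smooth adapted model satisfies these hypotheses, with $E$ the support of the polar divisor of $f_0$. The proof combines the decomposition theorem with Artin vanishing, in the manner of \cite{dCM2}. We use the following facts from \cite{BBD}, sections 4.1, 4.2 and 6.2 (see \cite{dCM2} for rational coefficients).
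\begin{itemize}
\item[(P1)] The direct image of $\Q$ under a projective map from a smooth variety is a direct sum of shifted simple perverse sheaves.
\item[(P2)] Direct image under an affine map preserves ${}^pD^{\leq0}$.
\item[(P3)] For the projection $p:S\times\C\to S$, the functor $p^*[1]$ is t-exact, and its image in perverse sheaves is closed under subquotients. The functor $Rp_!$ maps ${}^pD^{\leq0}$ to ${}^pD^{\leq1}$.
\end{itemize}
We also use the duality $H^k(M\setminus A,A')\cong H_{2n-k}(M\setminus A',A)$ for a simple normal crossing divisor $A+A'$ (Theorem 2.4.5 of \cite{HM}). Up to sign, it takes residues to boundaries and coboundaries to tubes.

\begin{proof}
Let $M',X',T'$ be the complements of $W$ in $M,X,T$, so that $H_{n-1}(X,Y)\cong H^{n-1}(X')$. The divisor $W$ is the preimage of a hyperplane under a morphism to projective space. This gives a projective map $\pi:M'\to S$ to an affine space.

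Choose sections $F,F_\infty$ of $\mathcal O(X)$ such that $F$ defines $X$ and $F_\infty$ has zero set $E$. Put
$$
\cX=\{(x,s)\in M'\times\C:\ F(x)+sF_\infty(x)=0\}.
$$
The projection $q:\cX\to M'$ is an isomorphism over $T'$, and $\cX\setminus T'=(X'\cap E)\times\C$. On a component of $E$ the equation restricts to $F$, which vanishes transversally. So $\cX$ is smooth of dimension $n$, and $X'$ is the smooth divisor $s=0$ in it. Let $g:\cX\to S\times\C$ be induced by $\pi$. By (P1) we can write
$$
\cK:=Rg_*\Q[n]=\cK_1\oplus\cK_2,
$$
where $\cK_1$ collects the shifted simple summands that are pulled back from $S$, and $\cK_2$ collects the others.

{\it Step 1: $H^1(S,Rp_!\cK_2)=0$.} Let $j:T'\to\cX$ be the open inclusion and $i$ its closed complement. There is a triangle
$$
R(gi)_*i^!\Q[n]\to\cK\to R(gj)_*\Q[n]\to .
$$
The last term lies in ${}^pD^{\leq0}$ by (P2), since $T'$ is affine. The first is pulled back from $S$, since $i^!\Q$ is a shift of the dualizing complex of $(X'\cap E)\times\C$. By (P3), ${}^pH^k(\cK)$ is pulled back from $S$ for $k>0$. Hence $\cK_2$ is a sum of objects $\mathcal P[m]$ with $m\geq0$ and $\mathcal P$ simple and not pulled back from $S$. For any perverse sheaf $\mathcal L$ on $S$, (P3) and adjunction give
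$$
\mathrm{Hom}({}^pH^1Rp_!\mathcal P,\mathcal L)=\mathrm{Hom}(Rp_!\mathcal P,\mathcal L[-1])=\mathrm{Hom}(\mathcal P,p^*\mathcal L[1])=0 .
$$
So $Rp_!\cK_2\in{}^pD^{\leq0}$, and the claim follows from (P2).

{\it Step 2: splitting $H^{n-1}(X')$.} Let $\iota:S\to S\times\C$ be the zero section. By proper base change, the natural map $\iota^*\cK[-2]\to\iota^!\cK$ is induced by the Thom isomorphism of $X'\subset\cX$. It is therefore an isomorphism on each summand. So $H^{n-1}(X')=N_1\oplus N_2$, where
$$
N_k=H^{-1}(S,\iota^*\cK_k)=H^1(S,\iota^!\cK_k).
$$
Since $\cK_1$ is pulled back from $S$, every class in $N_1$ extends to $\cX$. Its restriction to $X'\cap T$ then extends to $T'$, and so is killed by the coboundary map to $H^n(T',X'\cap T)$. By duality, $N_1\subset\ker(\tub)$. By Step 1, $N_2$ is killed by the Gysin map
\begin{equation}\label{gysin}
H^{n-1}(X')\to H^1(S,Rp_!\cK)=H^{n+1}(M',Rq_!\Q).
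\end{equation}

{\it Step 3: the kernel of (\ref{gysin}).} Let $\ell:\cX\setminus X'\to\cX$ be the inclusion, and put $\mathcal F=Rq_!R\ell_*\Q$. Applying $Rq_!$ to the triangle $\Q\to R\ell_*\Q\to\Q_{X'}[-1]\to$, we see that the kernel is the image of $H^n(M',\mathcal F)$.

A fiber of $q$ over $E$ is either empty or a line meeting $X'$ transversally at $s=0$. In the second case the stalk of $\mathcal F$ is $H_c^*(\C,R\ell_*\Q_{\C^*})$, which is dual to $H^*(\C,\{0\})=0$. Hence $\mathcal F$ is the extension by zero from $T'$ of the direct image of $\Q_{T'\setminus X}$. As $X+E$ has normal crossings,
$$
H^n(M',\mathcal F)=H^n(M\setminus(X\cup W),E)\cong H_n(T,Z).
$$
The map $\mathcal F\to\Q_{X'}[-1]$ is determined by its restriction to $T'$, where it is the residue. So it induces $\pm\pa_0$, and $N_2\subset\pa_0H_n(T,Z)$.
\end{proof}

\section{GKZ System and Chains in the Torus}
\subsection*{Enhanced Polytope and Gamma Series}
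We return to the toric setting. For $i\in I_j$ put $\bar v_i=(v_i,e_j)\in\Lambda=\Z^n\oplus\Z^{r+1}$. The convex hull of these points is the enhanced polytope $\hat\Delta$, and $K$ denotes the cone over it. The enhanced GKZ system is the GKZ system of $\{\bar v_i\}$ with exponent $-\bar v_0$. For a binomial brane this is the system of \cite{LLY}, in another basis of $\Lambda$. Following Borisov and Horja \cite{BH1}, we consider families $(\Phi_c)_{c\in K\cap\Lambda}$ with
\begin{equation}\label{bb}
\pa_i\Phi_c=\Phi_{c+\bar v_i},\qquad \sum_i\mu(\bar v_i)a_i\pa_i\Phi_c=-\mu(c)\Phi_c\quad(\mu\in\Lambda^\vee),
\end{equation}
where $\pa_i=\pa/\pa a_i$ for $i\in I$ when applied to functions. The component $\Phi_{\bar v_0}$ solves the enhanced GKZ system.

Let $\cT$ be a regular triangulation of $\hat\Delta$, with vertices among the $\bar v_i$, in which every maximal simplex contains $\bar v_0$. We call it a {\it star triangulation}. One always exists: take generic heights, with $\bar v_0$ very low. We view simplices as subsets of $I$. The face opposite to $\bar v_0$ in a maximal simplex cannot be shared with another maximal simplex. Therefore
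\begin{equation}\label{star}
\text{each $\sigma\in\cT$ with $0\notin\sigma$ lies in a facet of $\hat\Delta$ not containing $\bar v_0$.}
\end{equation}

The cones over $\cT$ define a toric variety $\PP_\cT$, with orbit closures $V_\sigma$ and divisor classes $D_i$. We set $D_i=0$ if $i$ is not a vertex. Then $\sum_iD_i\bar v_i=0$. For $l\in\Q^I$, let $\sigma(l)=\{i:l_i\notin\Z_{\geq0}\}$, and let $\{l\}$ be the vector of fractional parts. A {\it sector} is a vector $\gamma\in[0,1)^I$ whose support $\sigma(\gamma)$ lies in $\cT$ and which satisfies $\sum\gamma_i\bar v_i\in\Lambda$. Put
$$
\sH=\bigoplus_\gamma\sH_\gamma,\qquad \sH_\gamma=H^*(V_{\sigma(\gamma)},\C),\qquad R_i=\sum_\gamma e^{2\pi\ii\gamma_i+D_i}1_\gamma,\qquad\delta_i=\frac{D_i}{2\pi\ii},
$$
where $1_\gamma$ is the unit of $\sH_\gamma$. The Gamma series are
$$
\Psi_c=\sum_{l}\prod_{i\in I}\frac{a_i^{l_i+\delta_i}}{\Gamma(1+l_i+\delta_i)}\,1_{\{l\}},
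$$
summed over $l\in\Q^I$ with $\sum l_i\bar v_i=-c$ and $\sigma(l)\in\cT$.

Let $\mathcal C\subset\R^I$ be the open cone of heights inducing $\cT$, and put $x_i=-\log|a_i|$. We work on the {\it large radius domain} $x\in x^0+\mathcal C$, with $x^0$ deep in $\mathcal C$, and use the $\log a_i$ as coordinates. Every $a$ in this domain is nondegenerate. Indeed, nondegeneracy is the nonvanishing of the principal determinant of $\{\bar v_i\}$. Its Newton polytope is the secondary polytope (\cite{GKZ}, Chapter 10), so one monomial dominates all the others.

We need three facts from \cite{BH2}\cite{Ho}; see also section 3 of \cite{BHan}.
\begin{itemize}
\item[(G1)] The $\Psi_c$ converge absolutely on the large radius domain, and $\lambda\mapsto(\lambda(\Psi_c))_c$ is an isomorphism from $\sH^\vee$ onto the solutions of (\ref{bb}).
\item[(G2)] Each ring $\sH_\gamma$ is generated by the $D_i$, and the monomials $R^m$, $m\in\Z^I$, span $\sH$.
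\item[(G3)] The homology of $V_{\sigma(\gamma)}$ is generated over $\sH_\gamma$ by the classes of the compact $V_\sigma$ with $\sigma\supset\sigma(\gamma)$.
\end{itemize}
The $R^m$ are the Chern characters of the line bundles on the toric stack of $\cT$. We define
$$
\sH^\vee_\Q=\{\lambda\in\sH^\vee:\ \lambda(R^m)\in\Q\text{ for all }m\in\Z^I\}.
$$

\subsection*{Solutions from Relative Cycles}
A class $G\in H_n(T,Z)$ is represented by a compact chain. Near this chain the divisors $f_j+\epsilon_j=0$ remain transversal for small $\epsilon$, so $G$ deforms to a relative cycle $G(a,\epsilon)$. For $c=(u,k)\in\Z^n\times\Z_{\geq0}^{r+1}$, not necessarily in $K$, put
$$
\Phi_c(G)=\pa_\epsilon^k\Big|_{\epsilon=0}\int_{G(a,\epsilon)}t^u\omega_T .
$$
For $r=0$ these are, up to sign, the functions of \cite{St}\cite{Lee}.

\begin{prop}\label{inj}
The $\Phi_c(G)$ satisfy (\ref{bb}) for all $c\in\Z^n\times\Z_{\geq0}^{r+1}$, and
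\begin{equation}\label{bdry}
\Phi_{\bar v_0}(G)=-\Pi_{\pa_0G}.
\end{equation}
If $G\in H_n(T,Z;\C)$ and $\Phi_c(G)=0$ for all $c\in K\cap\Lambda$, then $G=0$.
\end{prop}

\begin{proof}
Let the equations $f_j$ depend on a parameter $z$. Stokes' theorem gives the variation formula (cf.\ \cite{LLY})
\begin{equation}\label{var}
\frac{\pa}{\pa z}\int_Gt^u\omega_T=-\sum_j\int_{\pa_jG}\Res_{Z_j}\Big(\frac{\pa f_j}{\pa z}\,\frac{t^u\omega_T}{f_j}\Big),
\end{equation}
where $\pa_jG$ is the part of the boundary on $Z_j$. Taking $z=a_0$ and $u=0$ gives (\ref{bdry}). Comparing $z=a_i$, $i\in I_j$, with $z=\epsilon_j$ gives the first equation of (\ref{bb}). The integral over $G(a,\epsilon)$ is unchanged when $f_j+\epsilon_j$ is rescaled, and it is multiplied by $s^{-u}$ under $a_i\mapsto s^{v_i}a_i$, $s\in T$. This gives the second equation.

Suppose the $\Phi_c$ vanish on $K\cap\Lambda$. Let $d(c)=\sum_\mu\max(0,-\mu(c))$, summed over the primitive inner facet normals of $K$. If $c\notin K$, choose such a $\mu$ with $\mu(c)<0$. Then
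$$
-\mu(c)\Phi_c=\sum_{\mu(\bar v_i)>0}\mu(\bar v_i)a_i\Phi_{c+\bar v_i},
$$
and $d(c+\bar v_i)<d(c)$ in each term. By induction all $\Phi_c$ vanish, so $G$ pairs to zero with every algebraic $n$-form on $T$. Since $T$ is affine, $H^*(T,Z;\C)$ is computed by the global sections of $\Omega^\bullet_T(\log Z)(-Z)$, whose last term is $\Omega^n_T$. These forms therefore span $H^n(T,Z;\C)$, and $G=0$.
\end{proof}

By (G1), we get an injective map $G\mapsto\lambda_G\in\sH^\vee$ with $\Phi_c(G)=\lambda_G(\Psi_c)$ for $c\in K\cap\Lambda$.

\subsection*{Positive Real Chains}
Call $\tau\in\cT$ {\it basic} if $\tau=\{i_0,\dots,i_r\}$ with $i_0=0$ and $i_j\in I_j$. Then $\sum_{i\in\tau}\bar v_i$ is interior to $K$, so $V_\tau$ is compact of dimension $n$. Conversely, if $V_\sigma$ is compact, then $\sigma$ contains $0$ by (\ref{star}), and it meets every $I_j$. So $\sigma$ contains a basic simplex.

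For basic $\tau$, take $\log a_i=-x_i+\pi\ii$ for $i\in\tau$, and $\log a_i=-x_i$ otherwise. Define
$$
G_\tau=\{t\in\R_{>0}^n:\ f_j(t)\leq0\text{ for }0\leq j\leq r\},
$$
oriented by $\omega_T$. It is compact because $0$ is interior to $\Delta_0$. For $x\in x^0+\mathcal C$ it is a family of manifolds with corners, by nondegeneracy, and so it defines a flat class in $H_n(T,Z)$. For a single hypersurface, the use of positive real chains and their Laplace transforms to produce Gamma classes is found in \cite{Ir1}\cite{Ir2}; see also \cite{AGIS}\cite{Han}.

\begin{prop}[Todd Class Formula]\label{todd}
For every sector $\gamma$ and polynomial $h$,
\begin{equation}\label{toddeq}
\lambda_{G_\tau}\big(h(D)1_\gamma\big)=(-2\pi\ii)^n\int_{V_\tau}h(D)\prod_{i\notin\tau}\frac{D_i}{1-e^{-2\pi\ii\gamma_i-D_i}}.
\end{equation}
\end{prop}

\begin{proof}
Write $\lambda=\lambda_{G_\tau}$ and $\theta_i=-\pa/\pa x_i$. Power series in the $\theta_i$ act on polynomials in $x$. Fix $w\in\mathcal C$. For a tempered distribution $F$ on $\R^I$ and a polynomial $F_0$, write $F\sim F_0$ if $(F-F_0)(x+Nw)\to0$ as a tempered distribution when $N\to\infty$. The polynomial $F_0$ is then unique. The relation is preserved by differentiation, and by convolution with a measure having finite absolute moments, since these operations preserve Schwartz functions. It holds if $F-F_0=O(e^{-\varepsilon N})$ on the balls $|x-Nw|\leq\varepsilon N$, as one sees by cutting off the test function at radius $\varepsilon N$.

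{\it The leading term.} Let $\beta=\{-\gamma\}$ and $c=\sum\beta_i\bar v_i\in K\cap\Lambda$. Let $l$ occur in $\Psi_c$, and let $w'\in\mathcal C$. There is a linear function $\mu$ with $\mu(\bar v_i)\leq w'_i$ for all $i$ and equality on $\sigma(l)$. Then $w'\cdot l\geq-\mu(c)\geq-w'\cdot\beta$. So the vectors $l+\beta$, which lie in a fixed lattice, belong to the dual cone of the open cone $\mathcal C$. By absolute convergence, the terms of $a^\beta\Psi_c$ with $l\neq-\beta$ sum to $O(e^{-\varepsilon N})$ on balls as above. Up to this error,
\begin{equation}\label{lead}
a^\beta\Phi_c(G_\tau)\quad\text{equals}\quad F_0:=\prod_{i\in I}\Gamma(1-\beta_i+\theta_i)^{-1}\,\lambda(a^\delta1_\gamma).
\end{equation}

{\it Two volumes.} Put $t=e^\xi$, and $y_i=\exp(\langle v_i-v_{i_j},\xi\rangle-x_i+x_{i_j})$ for $i\in I_j\setminus\tau$. Then $G_\tau$ is given by $\sum_{i\in I_j\setminus\tau}y_i\leq1$ for all $j$. For every $x\in\R^I$ define
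$$
U(x)=\int_{G_\tau}\prod_{i\notin\tau}y_i^{\beta_i}\,d\xi,\qquad P(x)=\mathrm{vol}\{\xi:\ y_i\leq1\text{ for all }i\notin\tau\}.
$$
We have $0\leq U\leq P=O((1+|x|)^n)$. For $x\in\mathcal C$ the second region is, up to sign, the moment polytope of $\sum x_iD_i$ on $V_\tau$. Hence
$$
P\sim P_0:=\int_{V_\tau}e^{x\cdot D}=(-2\pi\ii)^n\int_{V_\tau}e^{-x\cdot\delta}.
$$
Let $k_j=\sum_{i\in I_j}\beta_i\in\Z_{\geq0}$ and $\kappa_j=k_j-\beta_{i_j}\geq0$. Write $c=(u,0)+\sum_jk_j\bar v_{i_j}$. On the large radius domain,
$$
\Phi_c=\prod_j\pa_{i_j}^{k_j}\,\Phi_{(u,0)},\qquad \Phi_{(u,0)}=\prod_{i\notin\tau}|a_i|^{-\beta_i}\prod_j|a_{i_j}|^{\kappa_j}\,U .
$$
Carrying out the derivatives gives $a^\beta\Phi_c=\chi\,\Theta U$, where
$$
\chi=\prod_{i\notin\tau}e^{-\pi\ii\beta_i},\qquad\Theta=\prod_j\frac{\Gamma(1+\kappa_j+\theta_{i_j})}{\Gamma(1-\beta_{i_j}+\theta_{i_j})}.
$$
Here $\Theta$ is a polynomial in $\theta$ with nonzero constant term. By (\ref{lead}), $\chi\,\Theta U\sim F_0$.

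{\it Comparison.} Consider $J(x)=\int_{\R^n}\prod_{i\notin\tau}y_i^{\beta_i}e^{-y_i}\,d\xi$. Let $\mathbf e_i$ be the standard basis of $\R^I$. We may substitute $e^{-y}=\int_y^\infty e^{-s}ds$ for each of the sums $y=\sum_{i\in I_j\setminus\tau}y_i$. Alternatively we may substitute $y_i^{\beta_i}e^{-y_i}=\int_{y_i}^\infty d(-s^{\beta_i}e^{-s})$ for each $i$. Fubini's theorem gives
\begin{align*}
J(x)&=\int_{s>0}U\Big(x-\sum_j\log s_j\,\mathbf e_{i_j}\Big)\prod_js_j^{\kappa_j}e^{-s_j}ds_j\\
&=\int_{s>0}P\Big(x+\sum_{i\notin\tau}\log s_i\,\mathbf e_i\Big)\prod_{i\notin\tau}d(-s_i^{\beta_i}e^{-s_i}).
\end{align*}
On polynomials these two convolutions act by $\prod_j\Gamma(1+\kappa_j+\theta_{i_j})$ and by $\prod_{i\notin\tau}(-\theta_i)\Gamma(\beta_i-\theta_i)$. Apply $\chi\Theta$ to both lines and compare the limiting polynomials:
$$
\Theta\prod_{i\notin\tau}\Gamma(1-\beta_i+\theta_i)^{-1}\lambda(a^\delta1_\gamma)=\chi\,\Theta\prod_{i\notin\tau}(-\theta_i)\Gamma(\beta_i-\theta_i)\,P_0 .
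$$
We can cancel $\Theta$, which is invertible on polynomials. Since $\sum_i\delta_i=0$, we have $a^\delta=e^{-x\cdot\delta}\prod_{i\notin\tau}e^{-\pi\ii\delta_i}$. The reflection formula now yields
$$
\lambda(e^{-x\cdot\delta}1_\gamma)=\prod_{i\notin\tau}\frac{\pi\theta_i\,e^{\pi\ii(\theta_i-\beta_i)}}{\sin\pi(\theta_i-\beta_i)}\,P_0=\prod_{i\notin\tau}\frac{2\pi\ii\theta_i}{1-e^{-2\pi\ii(\gamma_i+\theta_i)}}\,P_0 .
$$
Comparing coefficients in $x$ gives (\ref{toddeq}).
\end{proof}

\begin{thm}\label{torus}
The map $G\mapsto\lambda_G$ is an isomorphism of $H_n(T,Z;\Q)$ onto $(2\pi\ii)^n\sH^\vee_\Q$, and of $H_n(T,Z;\C)$ onto $\sH^\vee$.
\end{thm}

\begin{proof}
The shift $\log a\mapsto\log a+2\pi\ii m$ multiplies every $\Psi_c$ by $R^m$. So the monodromy translates of $G_\tau$ give the functionals $\lambda_{G_\tau}(R^m\,\cdot\,)$. Let $A$ be the $\Q$-span of these functionals, for all basic $\tau$ and $m\in\Z^I$.

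Let $d$ be a common denominator of the sectors. By (\ref{toddeq}), $(2\pi\ii)^{-n}\lambda_{G_\tau}(R^m)$ is a sum over $\gamma$ of elements of $\Q(e^{2\pi\ii/d})$. The Galois group permutes these terms through $\gamma\mapsto\{k\gamma\}$, with $k$ prime to $d$. So the sum is rational, and $A\subset(2\pi\ii)^n\sH_\Q^\vee$.

Next, $A$ spans $\sH^\vee$ over $\C$. Suppose it kills $\sum_\gamma h_\gamma(D)1_\gamma$. By (G2), each $\lambda_{G_\tau}$ kills all multiples of each $h_\gamma(D)1_\gamma$. The product in (\ref{toddeq}) is $\prod_{i\in\sigma(\gamma)\setminus\tau}D_i$ times an invertible power series. Given a compact $V_\sigma$ with $\sigma\supset\sigma(\gamma)$, choose a basic $\tau\subset\sigma$. Then $[V_\sigma]$ is a positive multiple of $[V_\tau]\cap\prod_{i\in\sigma\setminus\tau}D_i$. Hence $\int_{V_\sigma}h_\gamma h'=0$ for every polynomial $h'$, and $h_\gamma(D)1_\gamma=0$ by (G3).

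It follows that $\dim_\Q A\geq\dim\sH$. On the other hand, $H_n(T,Z)$ and $\sH^\vee_\Q$ have dimension at most $\dim\sH$, by Proposition \ref{inj} and (G2). So both the image of $H_n(T,Z)$ and $(2\pi\ii)^n\sH^\vee_\Q$ equal $A$.
\end{proof}

\section{Hyperplane Formula for Relative Periods}
Let $l$ satisfy $\sum l_i\bar v_i=0$ and $\sigma(l)\in\cT$. By (\ref{star}), there is a facet normal of $K$ which vanishes on $\sigma(l)\setminus\{0\}$ and is positive on $\bar v_0$. Applying it to the relation gives $l_0\leq0$. Summing over these $l$, we may therefore define
\begin{equation}
B(a)=\frac1{a_0}\sum_le^{-\pi\ii(l_0+\delta_0)}\frac{\Gamma(1-l_0-\delta_0)}{\prod_{i\neq0}\Gamma(1+l_i+\delta_i)}\,a^{l+\delta}\,1_{\{l\}}.
\end{equation}
Differentiate $\Psi_0$ in $a_0$, and use $2\pi\ii/\Gamma(z)=(e^{2\pi\ii z}-1)e^{-\pi\ii z}\Gamma(1-z)$ with $z=l_0+\delta_0$. This gives
\begin{equation}\label{refl}
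(1-R_0)B=-2\pi\ii\,\Psi_{\bar v_0}.
\end{equation}
We can now prove our main result.

\begin{thm}[Hyperplane Formula]\label{main}
Let $M$ be any adapted model and $\cT$ any star triangulation. On the large radius domain,
\begin{equation}\label{formula}
\{\Pi_C:\ C\in H_{n-1}(X,Y;\Q)\}=\{(2\pi\ii)^{n-1}\lambda\big((1-R_0)B\big):\ \lambda\in\sH_\Q^\vee\}.
\end{equation}
In particular, the relative periods and the coefficients of $(1-R_0)B$ have the same complex span. If the $v_i$, $i\in I_0$, generate $\Z^n$, the dimension of this span is the rank of multiplication by $1-R_0$ on $\sH$.
\end{thm}

\begin{proof}
As shown in section 2, we may assume that $M$ is smooth. The top form $\omega_T/f_0$ is holomorphic on $M\setminus X$, so it restricts to zero on $W\cup E$. Thus $2\pi\ii\,\Pi_C$ is its integral over the relative class $\tub(C)$. Since $\tub$ is a map of local systems, $\Pi_C$ vanishes identically for $C\in\ker(\tub)$. By Theorem \ref{decomp}, the relative periods are therefore exactly the $\Pi_{\pa_0G}$. By (\ref{bdry}) and (\ref{refl}),
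$$
\Pi_{\pa_0G}=\frac1{2\pi\ii}\,\lambda_G\big((1-R_0)B\big).
$$
The first two assertions now follow from Theorem \ref{torus}.

For the last one, suppose $\lambda((1-R_0)B)=0$, and put $\Phi_c=\lambda(\Psi_c)$, so that $\Phi_{\bar v_0}=0$. Because $0$ is interior, the $v_i$, $i\in I_0$, generate $\Z^n$ as a monoid. Hence for each $c\in K\cap\Lambda$ we have $c+N\bar v_0\in\bar v_0+\sum_i\Z_{\geq0}\bar v_i$ for large $N$. It follows that each $\Phi_c$ is a polynomial in $a_0$, and so is unchanged by $\log a_0\mapsto\log a_0+2\pi\ii$. By (G1), $\lambda$ vanishes on $(1-R_0)\sH$. The converse is clear.
\end{proof}

\begin{rmk}
The proof also gives a description which involves no triangulation. The relative periods span the space of components $\Phi_{\bar v_0}$ of solutions of (\ref{bb}). If the $\bar v_i$ generate the monoid $K\cap\Lambda$, these are the $a_0$-derivatives of the solutions of the enhanced GKZ system with its exponent replaced by $0$.
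\end{rmk}

\subsection*{The Semi-positive Case}
Suppose now that $\cT$ is unimodular, as it is under the hypotheses of \cite{LLY}. Its cones project to a nonsingular fan $\hat\Sigma$ in $\Lambda/\Z\bar v_0$, and $\PP_\cT$ is the canonical bundle of $\PP_{\hat\Sigma}$. The only sector is $0$. We have $\sH=H^*(\PP_{\hat\Sigma},\C)$, $\sH^\vee_\Q=H_*(\PP_{\hat\Sigma},\Q)$ and $D_0=-c_1$. Moreover $B=e^{c_1/2}B_{\hat\Sigma}$, where
$$
B_{\hat\Sigma}=\frac1{a_0}\sum_l(-1)^{l_0}\frac{\Gamma(1-l_0-\delta_0)}{\prod_{i\neq0}\Gamma(1+l_i+\delta_i)}\,a^{l+\delta}.
$$
This is the series of \cite{LLY}, where the sign $(-1)^{l_0}$ is carried by the moduli coordinates. Our rescaling of $D_i$ by $2\pi\ii$ does not change the complex span of its coefficients.

\begin{cor}\label{lly}
Let $\cT$ be unimodular. On any adapted model, the relative periods of rational cycles are exactly the functions
$$
(2\pi\ii)^{n-1}\big\langle\alpha,\ c_1(\PP_{\hat\Sigma})B_{\hat\Sigma}\big\rangle,\qquad\alpha\in H_*(\PP_{\hat\Sigma},\Q).
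$$
There is an adapted model on which $X$ is anticanonical, and smooth if $n\leq4$.
\end{cor}

\begin{proof}
The class $(1-e^{-c_1})e^{c_1/2}$ is $c_1$ times a unit of $H^*(\PP_{\hat\Sigma},\Q)$. This gives the first claim.

Let $\rho$ be a primitive ray generator of the normal fan of $\Delta_0+\dots+\Delta_r$, and put $m_j=-\min\langle\Delta_j,\rho\rangle$. Then $(\rho,m_0,\dots,m_r)$ is the primitive normal of a facet of $K$ not containing $\bar v_0$. A maximal simplex of this facet forms a unimodular simplex with $\bar v_0$, so $m_0=1$. Thus $\Delta_0$ is reflexive, and this normal fan comes from a lattice subdivision of the boundary of the dual polytope. Refine it to a maximal projective triangulation. The resulting model is adapted and crepant over $\PP_{\Delta_0}$, and $X$ is smooth for $n\leq4$ by \cite{Ba2}.
\end{proof}

\subsection*{Example: Two B-branes on the Mirror Quintic}
Let $v_1,\dots,v_4$ be the standard basis of $\Z^4$, let $v_5=-(v_1+\dots+v_4)$, and use the indices $6,7$ for $b_0,b_1$.

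For $f_1=b_0+b_1t^{v_5}$, the ring computed in \cite{LLY} is
$$
\sH=\C[D_1,D_5]/\big(D_5(D_1-D_5),\,D_1^5,\,D_1^4D_5\big),\qquad c_1=4D_1+D_5 .
$$
Its graded pieces have dimensions $1,2,2,2,2$. Since $c_1$ is prime to the quadratic relation, it is injective below the top degree. So on an adapted model the relative periods span exactly $7$ of the $9$ dimensions of solutions.

Now take $f_1=b_0+b_1t_1/t_2$. The relations are generated by
$$
l^{(1)}=(0,1,-1,0,0,0,1,-1),\qquad l^{(2)}=(-5,0,2,1,1,1,-1,1).
$$
Heights positive on both give a star triangulation. Its nine maximal simplices are the complements of $\{1,7\}$ and of $\{1,j\}$, $\{6,j\}$ for $2\leq j\leq5$. The ring $\sH_0$ is the quotient of $\C[D_1,D_3]$ by $D_1(D_1-D_3)$ and two quintics. It again has dimensions $1,2,2,2,2$, and $c_1=5D_3$ has rank $7$. But the complement of $\{1,2\}$ has volume $2$. It contributes the one twisted sector $\gamma=\{l^{(2)}/2\}$, with $\sH_\gamma=\C$ and $R_0=-1$. So there are $8$ independent relative periods, and twisted sectors cannot be omitted from Theorem \ref{main}. With $z=-a_1\cdots a_5/a_0^5$ and $u=a_1b_0/(a_2b_1)$, the eighth is proportional to
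$$
\frac1{a_0}\sum_{s\in\frac12+\Z_{\geq0}}\frac{\Gamma(1+5s)}{\Gamma(1+s)^5}\,z^s\sum_{k=0}^{2s}\binom sk\binom s{2s-k}u^{k-s}.
$$
At $u=1$ the inner sum is $1$ by Vandermonde's identity, and we recover the series in the domain wall tension of \cite{Wa}\cite{MW}.

\section{Base Points and Abel-Jacobi Map}
We now let $M$ be a model which need not be adapted, and take $a$ general. Let $M^\circ\supset T$ be the complement of the base loci of the branes.

\begin{prop}\label{base}
(1) The integrals of $\Omega$ over rational relative cycles contained in $M^\circ$ are exactly the functions on the right side of (\ref{formula}).

(2) Suppose that $r=1$, that $M$ is smooth along $X$, and that $Y$ is smooth. Then every relative period of a rational cycle is the sum of such a function and a relative period independent of the $a_i$, $i\in I_1$. If $n=4$ and $f_1$ is a binomial, the second term is an integral over a chain bounding a rational combination of curves in $Y\cap E$.
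\end{prop}

\begin{proof}
(1) Refine the fan of $M$ by the normal fans of the $\Delta_j$, and triangulate projectively without adding rays. This gives an adapted model which is isomorphic to $M$ over $M^\circ$, so Theorem \ref{main} applies to cycles in $M^\circ$. All the functions occur, because the cycles $\pa_0G$ lie in $T$.

(2) Let $\tilde M\to M$ be a smooth adapted model. Since $Y$ is smooth, the map $H_{n-2}(\tilde Y)\to H_{n-2}(Y)$ is onto. Theorem \ref{decomp}, applied to $\tilde Y\subset\tilde W$ with no brane, gives
$$
H_{n-2}(\tilde Y)=\pa H_{n-1}(Z_1,Z_0\cap Z_1)+\ker(\tub).
$$
The map $H_n(T,Z)\to H_{n-1}(Z_1,Z_0\cap Z_1)$ is onto, because $H_{n-1}(T,Z_0)=0$ by the Lefschetz theorem for nondegenerate hypersurfaces \cite{DK}. So after subtracting some $\pa_0G$ from $C$, we may assume that $\pa C$ is the image of a class $\zeta\in\ker(\tub)$. As in (\ref{var}), for $i\in I_1$ we get
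$$
\frac{\pa\Pi_C}{\pa a_i}=-\int_{\pa C}\Res_Y\frac{t^{v_i}\Omega}{f_1}=\pm\frac1{2\pi\ii}\int_{\tub(\zeta)}\Res_{\tilde W}\frac{t^{v_i}\omega_T}{f_0f_1}=0,
$$
since the last form is a holomorphic top form on $\tilde W\setminus\tilde Y$.

The condition $\tub(\zeta)=0$ says that the Poincar\'e dual of $\zeta$, restricted to $Z_0\cap Z_1$, comes from $Z_1$. If $n=4$ and $f_1$ is a binomial, then $Z_1$ is a disjoint union of tori. So $H^2(Z_1)$ has weight $4$, while $H^2(\tilde Y)$ has weight $2$. The restriction is therefore zero, and $\zeta$ is supported on the toric boundary.
\end{proof}

\subsection*{Example: Quartic Sections of a Rank Four Quadric}
We show that the second term in Proposition \ref{base}(2) is needed, even under all the hypotheses of \cite{LLY}. Let $Q\subset\PP^5$ be the quadric parametrized by
$$
[x_0y_0:x_0y_1:x_1y_0:x_1y_1:z_0:z_1].
$$
It is singular along a line $\ell$. It has two small toric resolutions $M^x,M^y\subset Q\times\PP^1$, which are $\PP^3$-bundles over the lines $[x_0:x_1]$ and $[y_0:y_1]$. On both, the anticanonical sections are the quartics on $Q$. They have the monomial basis
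$$
x_0^{m_1}x_1^{m_3-m_1}y_0^{m_2}y_1^{m_3-m_2}z_0^{m_4-m_3}z_1^{4-m_4},\qquad0\leq m_1,m_2\leq m_3\leq m_4\leq4 .
$$
Let $\Delta_0$ be this polytope, with $(1,1,2,3)$ as origin. Let $f_0$ involve all its lattice points, and take
$$
f_1=b_0+b_1\,y_1/y_0=b_0+b_1t^{-v},\qquad v=(0,1,0,0).
$$
The model $M^y$ is adapted, and $M^x$ is not.

We first check the hypotheses of \cite{LLY}. Write the exponent of each of the six variables $u$ as $1-\phi_u$, with $\phi_u$ linear. Then $\Delta_0$ is given by the inequalities $\phi_u\leq1$. We have $\phi_{y_1}(v)=1$ and $\phi_{y_0}(v)=-1$, and the other four $\phi_u$ vanish at $v$. The facet $F=\{\phi_{y_1}=1\}$ is a reflexive simplex with interior point $v$, and its facets are cut out by these four.

The hyperplanes $m_i\in\Z$ and $m_i-m_j\in\Z$ give a regular unimodular triangulation of $\Delta_0$. Restrict it to the boundary, and on $F$ replace it by the cone from $v$ over $\pa F$. This replacement is induced by lowering the height of $v$. So the cones over the resulting simplices form a nonsingular projective fan $\Sigma$, which uses all nonzero lattice points.

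Put $w_0=(0;1)$ and $w_1=(-v;1)$. The fan $\hat\Sigma$ of \cite{LLY} subdivides $\Sigma\times\R_{\geq0}w_1$ at $w_0=w_1+v$. It is the fan of the blow-up of $\PP_\Sigma\times\C$ along $D_v\times0$, so it is nonsingular and has a strictly convex support function. Its maximal cones are of three types:
$$
(\sigma,w_1)\text{ with }v\notin\sigma,\qquad(\sigma',v,w_0),\qquad(\sigma',w_0,w_1),
$$
where $\sigma'$ is a triangle in $\pa F$. In each case, the linear function equal to $1$ on the generators restricts to some $\phi_u$ on $\R^4$. Its values at $(w_0,w_1)$ are, respectively, $(1+\phi_u(v),1)$ with $u\neq y_1$, $(1,0)$ and $(1,1)$. So it is at most $1$ on all ray generators. Hence $c_1(\PP_{\hat\Sigma})$ is semi-positive, and $\hat\Sigma$ defines a unimodular star triangulation.

\begin{thm}[Dependence on the Model]\label{counter}
On both $M^x$ and $M^y$, the general $X$ is a smooth Calabi-Yau threefold and $Y$ is a smooth surface. The number of independent relative periods is $195$ on $M^y$ and $198$ on $M^x$. The series $c_1(\PP_{\hat\Sigma})B_{\hat\Sigma}$ has $195$ independent coefficients, so it does not give all relative periods on $M^x$.
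\end{thm}

\begin{proof}
Let $M$ be either model. The divisor $W$ is a fiber $\PP^3$ in $M^y$, and is the blow-up of $\PP^3$ along $\ell$ in $M^x$. By Bertini's theorem $X$ is smooth and transversal to $W$. Let $X_0\subset Q$ be the image of $X$, and put $\mathcal U=M\setminus X$.

We claim that $C\mapsto\Pi_C$ is injective on $H_3(X,Y;\C)$. The variety $M\setminus W$ is $\C\times\PP^3$ or a $\C^3$-bundle over $\PP^1$. So $H_5(M,W)=H^3(M\setminus W)=0$, and the tube map $H_3(X,Y)\to H_4(\mathcal U,W)$ is injective. The form $\omega_T/f_0$ trivializes $K_{\mathcal U}$, and $\mathcal O(\mathcal U)=\mathcal O(Q\setminus X_0)$ is generated by the $t^{v_i}/f_0$, $i\in I_0$. Hence the derivatives of $\omega_T/f_0$ in these $a_i$ span $H^0(\mathcal U,\Omega^4)$. They can be taken under the integral over a fixed tube. It thus suffices to show that $H^0(\mathcal U,\Omega^4)\to H^4(\mathcal U,W;\C)$ is onto.

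The target is the hypercohomology of $\Omega^\bullet(\log W)(-W)$. Now $\mathcal U$ is closed in $(Q\setminus X_0)\times\PP^1$, and $Q\setminus X_0$ is affine. So coherent cohomology vanishes in degrees at least $2$, and we need only the vanishing of $H^1$ for
$$
\Omega^3_{\mathcal U}(\log W)(-W)\cong T_{\mathcal U}(-\log W).
$$
After a linear change of coordinates, $W=\{y_0=0\}$. By the Euler sequence, this sheaf is a quotient of the sum of $\mathcal O$ and the line bundles of the other five toric divisors. Each summand is the restriction of a line bundle on $(Q\setminus X_0)\times\PP^1$ of degree $-1$, $0$ or $1$ on $\PP^1$, and such a bundle has no $H^1$. Since $H^1$ is right exact here, the claim follows.

It remains to compute $\dim H_3(X,Y)$. The weak Lefschetz theorem holds for the small map $M\to Q$ \cite{dCM1}, so $b_1(X)=0$ and $H^2(X)=H^2(M)=\Q^2$. The threefold $X_0$ is a $(2,4)$ complete intersection with four nodes, and $X$ is a small resolution of it. Thus $\chi(X)=-176+8$ and $b_3(X)=174$.

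On $M^y$, the surface $Y$ is a quartic K3 lying in a fiber, and $H_2(Y)\to H_2(X)$ has rank $1$. On $M^x$, it is this K3 blown up at the four nodes, and the rank is $2$. In both cases $H_3(Y)=0$. The exact sequence of the pair gives the dimensions $174+22-1=195$ and $174+26-2=198$. The last assertion follows from Corollary \ref{lly} applied to $M^y$.
\end{proof}

The three missing functions are easy to identify. Let $L_1,\dots,L_4\subset X$ be the exceptional curves on $M^x$. They form the base locus of the brane in $X$, and they are homologous in $X$ because $H^2(X)=H^2(M)$. They are disjoint $(-1)$-curves in $Y$, whereas the boundary of a cycle in $M^\circ$ has intersection number zero with each of them. By Proposition \ref{base}(1) and the injectivity just proved, the Abel-Jacobi integrals
$$
\int_{L_1}^{L_k}\Omega,\qquad k=2,3,4,
$$
form a basis of the relative periods on $M^x$ modulo the coefficients of (\ref{expect}).

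\end{document}
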